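\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[A short proof of Katzman's theorem]
{A short proof that an algebra of Frobenius maps is not finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 13A35, 13E10}

\maketitle

\section{Introduction}\label{Section: Introduction}

This note gives a short proof of the theorem with which Mordechai Katzman
\cite{Katzman} answered a question of Gennady Lyubeznik and Karen Smith
(cf.~section 3 in \cite{Lyubeznik-Smith}). We first recall the algebra that
the question is about.

Given a module $M$ over a commutative ring $S$ of prime characteristic $p$,
write $\F^e(M)$ for the group of additive maps $\phi\colon M\to M$ satisfying
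$\phi(sm)=s^{p^e}\phi(m)$ whenever $s\in S$ and $m\in M$. Composition makes
$\F(M)=\bigoplus_{e\geq 0}\F^e(M)$ a graded ring with $\F^0(M)=\Hom_S(M,M)$.
Lyubeznik and Smith asked whether $\F(M)$ is finitely generated over $\F^0(M)$.
Katzman showed that it is not when $M$ is the injective hull of the residue
field of $\mathbb{K}[\![x,y,z]\!]/(xy,yz)$.

His proof, like its extensions to Stanley--Reisner rings in
\cite{ABZ,Boix-Zarzuela,Ilioaea}, relies on the classification of all
Frobenius maps on the injective hull by the colon ideals $(I^{[p^e]}:I)$, where
$I$ is the defining ideal of the ring. It then computes these ideals and
compares exponents in products of their Frobenius powers.

The proof in section \ref{Section: The example} needs none of these three
steps. We evaluate Frobenius maps at a single element $u$, and observe that
$(xz)^{p^e-1}\phi(u)=0$ whenever $\phi\in\F^e(M)$ is a composite of two maps of
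positive degree, while this fails for one explicit map in each degree. The ring
and the plan of exhibiting a new generator in each degree are Katzman's, and our
explicit map is his generator $x^{p^e}y^{p^e-1}$ in another form. What changes
is the reason why this map is a new generator.

\section{The example}\label{Section: The example}

Fix any field $\mathbb{K}$ of characteristic $p>0$. Let
$S=\mathbb{K}[\![x,y,z]\!]/(xy,yz)$, let $\m=(x,y,z)$, and let $E$ be the
injective hull of $S/\m$. Matlis duality identifies $\F^0(E)$ with $S$.

We use two textbook facts (cf.~sections 3.1, 3.2 and 3.5 in
\cite{Bruns-Herzog}): for a proper ideal $J$, the module $\ann_E J$ is the
injective hull of the residue field over $S/J$; and over a regular local ring
this hull is the top local cohomology module of the ring. As $S/yS$ is the ring
$T=\mathbb{K}[\![x,z]\!]$, we may therefore identify
$$H:=\ann_E y=T_{xz}/(T_x+T_z).$$
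The classes $[x^{-i}z^{-j}]$ with $i,j\geq 1$ form a $\mathbb{K}$-basis of $H$,
and all other monomials have class zero. Taking $p$th powers in $T_{xz}$ induces
a map $f\in\F^1(H)$. Put
$$u=[x^{-2}z^{-1}],\qquad\text{so that}\qquad zu=0\quad\text{and}\quad \m(xu)=0.$$

\begin{prop}\label{Proposition: socle}
If $w\in E$ and $\m w=0$, then $x\phi(w)=z\phi(w)=0$ for all $e\geq 0$ and all
$\phi\in\F^e(E)$.
\end{prop}
\begin{proof}
Since $\ann_S y\subseteq\m$, there is an $S$-linear map $yS\to E$ sending $y$ to
$w$. It extends to $S$ because $E$ is injective, so $w=yv$ for some $v\in E$.
Hence $\phi(w)=y^{p^e}\phi(v)$, which is killed by $x$ and $z$.
\end{proof}

\begin{prop}\label{Proposition: composites}
If $\phi\in\F^a(E)$ and $\psi\in\F^b(E)$ with $a,b\geq 1$, then
$$(xz)^{p^{a+b}-1}\,\phi(\psi(u))=0.$$
\end{prop}
\begin{proof}
Write $q=p^a$, $r=p^b$ and $w=(xz)^{r-1}\psi(u)$. Since $r>1$,
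$$yw=0,\qquad zw=x^{r-1}\psi(zu)=0,\qquad xw=z^{r-1}\psi(xu)=0,$$
the last by Proposition \ref{Proposition: socle} applied to $xu$. Thus $\m w=0$.
Since $q>1$, the same proposition applied to $w$ gives
\[
(xz)^{qr-1}\phi(\psi(u))=(xz)^{q-1}\phi(w)=0.\qedhere
\]
\end{proof}

Denote by $\F_{<e}$ the subring of $\F(E)$ generated by the maps of degree less
than $e$.

\begin{thm}[Katzman]\label{Theorem: main}
For every $e\geq 1$ we have $\F^e(E)\not\subseteq\F_{<e}$. In particular,
$\F(E)$ is not finitely generated over $\F^0(E)=S$.
\end{thm}
\begin{proof}
Write $q=p^e$. As $xE\subseteq H$, the formula $\theta(v)=f^e(xv)$ defines a map
$\theta\in\F^e(E)$, and
$$(xz)^{q-1}\theta(u)=(xz)^{q-1}[x^{-q}z^{-q}]=[x^{-1}z^{-1}]\neq 0.$$
By Proposition \ref{Proposition: composites}, $\theta$ is not a sum of
composites $\phi\circ\psi$ of maps whose degrees are positive and add up to $e$.
But every element of $\F_{<e}\cap\F^e(E)$ is such a sum, because a product of
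total degree $e$ whose factors have degree less than $e$ has at least two
factors of positive degree. So $\theta\notin\F_{<e}$. The second assertion
follows, since any finite subset of $\F(E)$ lies in some $\F_{<e}$.
\end{proof}

\section{A generalization}\label{Section: A generalization}

The argument above does not require the ring to be complete, reduced, or defined
by monomials. We record what it does require.

\begin{thm}
Let $(S,\m)$ be a Noetherian local ring of prime characteristic $p$, and let $E$
be the injective hull of $S/\m$. Suppose that $\m=J+(x_1,\dots,x_n)$, where
$J\neq 0$, $x_iJ=0$ for all $i$, and $\dim S/J=n\geq 2$. Then
$\F^e(E)\not\subseteq\F_{<e}$ for every $e\geq 1$, and $\F(E)$ is not finitely
generated over $\F^0(E)$.
\end{thm}
\begin{proof}
The ring $S/J$ is regular with regular system of parameters $x_1,\dots,x_n$, so
$H=\ann_E J$ is $H^n_\m(S/J)$ and carries the natural Frobenius map $f$. Put
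$t=x_1\cdots x_n$ and $u=[1/(x_1t)]\in H$. Then $x_iu=0$ for $i\geq 2$, and
$x_1u=[1/t]$ is non-zero and killed by $\m$.

The proof of Proposition \ref{Proposition: socle}, with any non-zero $y\in J$,
shows that $x_i\phi(w)=0$ for all $i$ whenever $\m w=0$ and $\phi$ is a
Frobenius map on $E$. Now take $\phi,\psi,q,r$ as in Proposition
\ref{Proposition: composites} and its proof, and let $w=t^{r-1}\psi(u)$. This
element is killed by $J$ and by $x_2,\dots,x_n$, and
$x_1w=(x_2\cdots x_n)^{r-1}\psi(x_1u)=0$ because $n\geq 2$. Hence
$t^{qr-1}\phi(\psi(u))=t^{q-1}\phi(w)=0$.

On the other hand $x_1E\subseteq H$, and the map $\theta(v)=f^e(x_1v)$ satisfies
$t^{p^e-1}\theta(u)=[1/t]\neq 0$. We conclude as in Theorem \ref{Theorem: main}.
\end{proof}

This applies, for instance, to $\mathbb{K}[\![x,y,z]\!]/(xy,yz,y^2)$, a plane
with an embedded point. The condition $n\geq 2$ cannot be dropped: the ring
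$\mathbb{K}[\![x,y]\!]/(xy)$ is Gorenstein, so its algebra $\F(E)$ is generated
by one map (cf.~Example 3.7 in \cite{Lyubeznik-Smith}).

Our argument depends on zero-divisors, and so does not reach the determinantal
domain of Conjecture 3.1 in \cite{Katzman}. That conjecture was proved by
Katzman, Schwede, Singh and Zhang using the anticanonical cover
(cf.~section 5 in \cite{KSSZ}).

\end{document}
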